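\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Eu}{\mathrm{Eu}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Generating series of modular symbols: a short proof]
{A short proof of the modularity of the generating series of modular symbols in $\SL_N$}
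\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branchereau proved that modular symbols attached to maximal parabolic subgroups of $\SL_N$ are the Fourier coefficients of a cohomology-valued modular form of weight $N$. We give a short proof. A Gaussian integral and Poisson summation express the theta kernel as a sum of pullbacks of holomorphic forms of top degree. Convergence, closedness, modularity and holomorphy in cohomology all follow from this identity, and the Fourier coefficients are found by letting $\mathrm{Im}\,\tau$ tend to infinity. We also correct one summand in the formula for the constant term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The work of Kudla--Millson and Branchereau}
Kudla and Millson \cite{KM} showed that the special cycles on an orthogonal locally symmetric space have a modular generating series. Branchereau \cite{Br} found a counterpart for $\SL_N$, in which the cycles are modular symbols and the constant term is made of the Eisenstein classes of Bismut--Cheeger \cite{BC} and Bergeron--Charollois--Garc\'ia \cite{BCG}. His construction is developed further in \cite{Br2,Br3}. We give a shorter proof of his main result \cite[Theorem~1.1]{Br}, for the same differential form, all $N\geq1$ and all test functions.

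\subsection{Special cycles for $\SL_N(\R)$}
Let $X$ be the cone of positive definite symmetric $N\times N$ matrices, on which $h\in\GL_N(\R)^+$ acts by $z\mapsto hzh^t$, and let $S=\{\det z=1\}$. Write $z=uz_1$ with $u>0$ and $z_1\in S$, and set $p(z)=z_1$ and $\iota(z)=z^{-1}$. The pairing $\langle v,w\rangle=v^tw$ is always bilinear, also on $\CC^N$. For $\vbf=(v,w)$ in $V=\Q^N\oplus\Q^N$, put
\[
Q(\vbf)=\langle v,w\rangle,\qquad \rho_h\vbf=(hv,h^{-t}w).
\]
Fix a \emph{test function} $\chi\colon V\to\CC$. This means that, for some integer $k\geq1$, it is supported on $k^{-1}V_\Z$ and periodic under $kV_\Z$, where $V_\Z=\Z^N\oplus\Z^N$. Fix also a torsion-free group $\Gamma\subset\SL_N(\Z)$ leaving $\chi$ invariant under $\rho$, and put $S_\Gamma=\Gamma\backslash S$.

If $Q(\vbf)>0$, then $X_\vbf=\{z\in X\mid zw=v\}$ projects onto a submanifold $S_\vbf\subset S$ of codimension $N-1$. Let $Z_{[\vbf]}$ be the locally finite cycle $\Gamma_\vbf\backslash S_\vbf\to S_\Gamma$, where $\Gamma_\vbf$ is the stabilizer of $\vbf$. For $n>0$ set
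\[
Z_n(\chi)=\sum_{[\vbf]\in\Gamma\backslash V,\ Q(\vbf)=n}\chi(\vbf)Z_{[\vbf]}.
\]
The index $n$ lies in $k^{-2}\Z$. Only integers occur if $Q$ is integral on the support of $\chi$.

\subsection{The Eisenstein class}
Let $\varphi^0(z,\vbf)\in\Omega^N(X)$ be the Mathai--Quillen form of \cite[\S3.3]{Br}, whose definition is recalled in Section~\ref{sec:mq}. For $\tau=x+iy\in\HH$ and $q^n=e^{2\pi in\tau}$, the theta series of \cite{Br} and its pushforward are
\[
\Theta_\chi(z,\tau)=\sum_{\vbf\in V}\chi(\vbf)\,\varphi^0(z,\sqrt y\,\vbf)\,q^{Q(\vbf)},
\qquad
E_\chi(z_1,\tau,s)=p_*(u^{-s}\Theta_\chi).
\]
Here $p_*(\alpha+\beta\wedge\frac{du}u)=\int_0^\infty\beta\,\frac{du}u$ for forms $\alpha,\beta$ not involving $du$.

To describe the constant term, put $\chi_1(v)=\chi(v,0)$ and $\chi_2(w)=\chi(0,w)$. For a test function $f$ on $\Q^N$, let
\[
\Ecal(f)=p_*\sum_{v\in\Q^N}f(v)\,\varphi^0(z,(v,0))\in\Omega^{N-1}(S)
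\]
be the transgression of the Euler form studied in \cite{BC,BCG}. If $f(0)=0$, let $\zz(f)$ be the topological Eisenstein class, recalled in \S\ref{sec:constant}.

\begin{thm}\label{main}
The pushforward $E_\chi(z_1,\tau,s)$ converges for all $s\in\CC$. Its value $E_\chi$ at $s=0$ is a closed $\Gamma$-invariant $(N-1)$-form, of weight $N$ in $\tau$ for a congruence subgroup $\Gamma'\subset\SL_2(\Z)$. Its class is a holomorphic modular form,
\[
[E_\chi]=\zz(\chi)+\sum_{n>0}[Z_n(\chi)]\,q^n\ \in\ H^{N-1}(S_\Gamma;\CC)\otimes\Mcal_N(\Gamma').
\]
Here $[Z_n(\chi)]$ is the Poincar\'e dual of $Z_n(\chi)$, and $\zz(\chi)$ is the class of the closed form
\begin{equation}\label{eq:const}
\Ecal(\chi_1)+(-1)^{N-1}\iota^*\Ecal(\chi_2).
\end{equation}
If $\chi(0)=0$, then $\zz(\chi)=-\zz(\chi_1)+(-1)^N\iota^*\zz(\chi_2)$.
\end{thm}

\begin{rmk}
The class $\zz(\chi_2)$ lives on $\Gamma^{-t}\backslash S$, so the second summand comes from the \emph{dual} torus bundle. In \cite[\S4.8]{Br} this summand is written $-\zz(\widehat\chi_2)$, with a finite Fourier transform. Read literally, that expression is incorrect; see Remark~\ref{rmk:example}. Also, the topological class is defined there only for nonzero torsion sections. The form \eqref{eq:const} covers the case $\chi(0)\neq0$ as well, where its two summands need not be separately closed.
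\end{rmk}

\subsection{The method and earlier work}
We regard the theta series as part of a form on $X\times\HH$, and show that this form is a lattice sum of the forms
\[
e^{-\pi\langle v\tau+r,\,\zeta\rangle}\,d\tau\wedge d\zeta_1\wedge\dots\wedge d\zeta_N,
\qquad \zeta=(yz)^{-1}(v\bar\tau+r).
\]
Each is holomorphic and of top degree in $(\tau,\zeta)$, hence closed. This says at once that $E_\chi$ is closed and that its class is holomorphic. The term $v=r=0$ vanishes, which gives convergence. The vector $\zeta$ has weight one, which gives modularity. Holomorphy then lets us compute each Fourier coefficient at $y=\infty$, by dominated convergence.

Several parts of the proof in \cite{Br} thus become unnecessary. We use no Hermite expansions and no Weil representation. We do not construct an auxiliary transgression form, nor compute its Fourier transform, which required separate arguments for $N=1$, $N=2$ and $N>2$. We also avoid the Bessel estimates, the Thom form property on $\Gamma_\vbf\backslash X$, and the primitives for vectors with $Q(\vbf)\leq0$. Apart from textbook results, we quote only that the Mathai--Quillen form is well defined and closed, and the definition of the topological Eisenstein class.

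The ingredients have precedents. That a partial Fourier transform simplifies $\varphi^0$, and that Poisson summation gives convergence, is in \cite[\S\S4.2, 4.4]{Br}. Holomorphy in cohomology is an idea of \cite{KM}, and concentration by rescaling is in \cite{MQ}. The Gaussian integral below is the Hubbard--Stratonovich trick; Lakos \cite{La} also obtains the Mathai--Quillen form by a Gaussian fibre integral. Berndtsson and Andersson \cite{BA} produce Cauchy--Leray kernels by pulling back an exponential times a holomorphic volume form, and a kernel of that type underlies Sczech's cocycle \cite{Sc}. Proposition~\ref{prop:top} is due to \cite{BCG}. We include a proof along their lines to fix the signs.

\section{Locally symmetric spaces and special cycles}

For a column $\alpha$ of $N$ one-forms, write $\vol(\alpha)=\alpha_1\wedge\dots\wedge\alpha_N$. Thus $\vol(h\alpha)=\det(h)\vol(\alpha)$. Given $z=gg^t$ with $g\in\GL_N(\R)^+$, and $\vbf=(v,w)\in V_\R$, we put throughout
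\[
a=g^{-1}v,\qquad b=g^tw,\qquad M=|a|^2+|b|^2,\qquad F=zw-v.
\]
Then $b-a=g^{-1}F$ and $|a-b|^2=M-2Q(\vbf)$. Call $\vbf$ \emph{regular} if $v\neq0$ and $w\neq0$, and \emph{singular} otherwise.

\begin{lem}\label{lem:proper}
For $z_1$ in a compact subset of $S$ and regular $\vbf\in k^{-1}V_\Z$, we have $M\gg u+u^{-1}+|v|+|w|$.
\end{lem}

\begin{proof}
We have $M\gg u^{-1}|v|^2+u|w|^2$. Since $|v|,|w|\geq k^{-1}$, the right side is at least $k^{-2}(u+u^{-1})$, and also at least $2|v||w|\geq k^{-1}(|v|+|w|)$.
\end{proof}

Let $Q(\vbf)=n>0$. Then $F$ is a surjective affine map from symmetric matrices to $\R^N$, so $X_\vbf$ has codimension $N$. On $X_\vbf$ we have $u=n/\langle w,z_1w\rangle$, so $p$ maps it diffeomorphically onto the closed submanifold $S_\vbf$. Orient $S$, and orient $X$ and $X_\vbf\simeq S_\vbf$ by
\[
o(X)=o(S)\wedge du=o(X_\vbf)\wedge\vol(dF),
\]
as in \cite{Br}. These orientations are $\Gamma$-equivariant. Since $M=2n$ on $X_\vbf$, Lemma~\ref{lem:proper} shows that $\sum_{Q(\vbf)=n}\chi(\vbf)S_\vbf$ is locally finite. It is the preimage of $Z_n(\chi)$ under the covering $S\to S_\Gamma$.

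Let $\omega$ be a compactly supported form on $S_\Gamma$ of degree $D=N(N-1)/2=\dim S_\vbf$. A partition of unity gives a compactly supported form $\tilde\omega$ on $S$ whose $\Gamma$-translates sum to $\omega$. For every $(N-1)$-form $\alpha$ on $S_\Gamma$, we then have
\begin{equation}\label{eq:lift}
\int_{S_\Gamma}\omega\wedge\alpha=\int_S\tilde\omega\wedge\alpha,
\qquad
\int_{Z_n(\chi)}\omega=\sum_{Q(\vbf)=n}\chi(\vbf)\int_{X_\vbf}p^*\tilde\omega .
\end{equation}

\section{Thom forms and the Mathai--Quillen formalism}\label{sec:mq}

\subsection{The form $\varphi^0$}
Split $g^{-1}dg=\theta+\lambda$ into its skew and symmetric parts, so that $\lambda=\frac12g^{-1}\,dz\,g^{-t}$. Put $\nabla=d+\theta$ and $R=d\theta+\theta^2$. Let $e_1,\dots,e_N$ be variables anticommuting with each other and with one-forms. Let $\int^B$ extract the coefficient of $e_1\cdots e_N$, written on the right. In the normalization of \cite{Br}, the Mathai--Quillen form is
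\[
U=\frac{(-1)^{D}}{(2\pi)^{N/2}}\int^B\exp\Big(-2\pi|\sigma|^2-2\sqrt\pi\sum_l(\nabla\sigma)_le_l-\frac12\sum_{l,m}R_{lm}e_le_m\Big),
\]
where $(g,\sigma)\in\GL_N(\R)^+\times\R^N$. It descends to a closed $N$-form on $\GL_N(\R)^+\times_{\SO(N)}\R^N$ \cite[Theorem~4.10]{MQ}.

Let $\Phi(z,v,w)$ be the form on $X\times V_\R$ obtained by substituting $\sigma=(a-b)/\sqrt2$. By definition, $\varphi^0(z,\vbf)$ is its restriction to $X\times\{\vbf\}$. Substitution into a form always means pullback. For $h\in\GL_N(\R)^+$ and any positive smooth \emph{function} $\mu$, we have
\begin{align}
\Phi(hzh^t,\rho_h\vbf)&=\Phi(z,\vbf),\label{eq:inv}\\
\Phi(\mu^2z,\mu v,\mu^{-1}w)&=\Phi(z,v,w),\label{eq:scale}\\
\Phi(z^{-1},w,v)&=(-1)^N\Phi(z,v,w).\label{eq:swap}
\end{align}
Indeed, these substitutions replace $g$ by $hg$, $\mu g$ and $g^{-t}$, none of which changes $\theta$. The first two fix $\sigma$. The third changes its sign, which has the same effect as changing the sign of every $e_l$.

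\subsection{An integral formula}
Integrals against Lebesgue measure $d^Nr$ are taken coefficient by coefficient, with $r$ as a parameter.

\begin{prop}\label{prop:gauss}
We have
\begin{equation}\label{eq:gauss}
\Phi=e^{-\pi|a-b|^2}\int_{\R^N}e^{-\pi|r|^2}\vol\big(\lambda(a+b+ir)+g^tdw-g^{-1}dv\big)\,d^Nr .
\end{equation}
If $w$ is held constant and $A=z^{-1}$, then
\begin{equation}\label{eq:fourier}
\Phi=(-2)^{-N}\int_{\R^N}e^{-\pi\langle v-ir,\,A(v+ir)-2w\rangle}\vol\big(dA\,(v+ir)+2A\,dv\big)\,d^Nr .
\end{equation}
\end{prop}

\begin{proof}
Differentiating $a$ and $b$ gives
\[
-\sqrt2\,\nabla\sigma=\nabla(b-a)=\lambda(a+b)+g^tdw-g^{-1}dv.
\]
The skew part of the Maurer--Cartan equation is $R=-\lambda^2$. Hence the curvature term in $U$ is $-\frac12\sum_m\lambda_m^2$, where $\lambda_m=\sum_l\lambda_{lm}e_l$. The $\lambda_m$ are central and nilpotent, so
\[
\exp\Big(-\frac12\sum_m\lambda_m^2\Big)=\int_{\R^N}e^{-\pi|r|^2}\exp\Big(i\sqrt{2\pi}\sum_l(\lambda r)_le_l\Big)\,d^Nr .
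\]
The exponent in $U$ is now linear in the $e_l$. Since $\int^B\exp(\sum_l\alpha_le_l)=(-1)^D\vol(\alpha)$, we obtain \eqref{eq:gauss}.

Now set $dw=0$ and shift the contour by $r\mapsto r+ib$. The result is
\[
\Phi=\int_{\R^N}e^{-\pi\langle a-ir,\,a+ir-2b\rangle}\vol\big(\lambda(a+ir)-g^{-1}dv\big)\,d^Nr .
\]
Replace $r$ by $g^{-1}r$, and use $\lambda g^{-1}=-\frac12g^tdA$ and $g^{-1}=g^tA$. The factor $\det g^t$ cancels the Jacobian, and \eqref{eq:fourier} follows.
\end{proof}

\section{Theta lift}

\subsection{Theta series}
Treating $y$ as a variable, define an $(N+1)$-form on $X\times\HH$ by
\begin{equation}\label{eq:Omega}
\Omega_\chi=d\tau\wedge\sum_{\vbf\in V}\chi(\vbf)\,q^{Q(\vbf)}\,\Phi(z,\sqrt y\,\vbf)
=d\tau\wedge\big(\Theta_\chi+d\bar\tau\wedge\Theta'_\chi\big).
\end{equation}
The second equality defines $\Theta'_\chi$, an $(N-1)$-form on $X$ depending on $\tau$. We never need a formula for it. Each term of the series is a polynomial in $\vbf$ times a Gaussian of modulus $e^{-\pi yM}$, so the series converges locally uniformly with all derivatives.

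For $v,r\in\R^N$ put
\[
\xi=v\tau+r,\qquad \zeta=(yz)^{-1}\bar\xi,\qquad
K(v,r)=e^{-\pi\langle\xi,\zeta\rangle}\,d\tau\wedge\vol(d\zeta).
\]
The form $K(v,r)$ on $X\times\HH$ is \emph{closed}, being the pullback under $(\tau,\zeta)$ of a holomorphic form of top degree on $\HH\times\CC^N$. Moreover $K(0,0)=0$. Let
\[
\widehat\chi(v,r)=k^{-N}\sum_{w\in k^{-1}\Z^N/k\Z^N}\chi(v,w)\,e^{-2\pi i\langle r,w\rangle}.
\]
The map $\chi\mapsto\widehat\chi$ is a bijection on the space of functions on $k^{-1}V_\Z/kV_\Z$.

\begin{prop}\label{prop:key}
We have
\begin{equation}\label{eq:key}
\Omega_\chi=(2i)^{-N}\sum_{(v,r)\in k^{-1}V_\Z}\widehat\chi(v,r)\,K(v,r).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:scale} we have $\Phi(z,\sqrt y\,\vbf)=\Phi(yz,yv,w)$, whose last argument is constant. Apply \eqref{eq:fourier} with $A=(yz)^{-1}$ and replace $r$ by $r+xv$. Then $yv+ir$ becomes $i\bar\xi$ and $yv-ir$ becomes $-i\xi$. The exponent becomes
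\[
-\pi\langle\xi,\zeta\rangle-2\pi i\tau Q(\vbf)-2\pi i\langle r,w\rangle .
\]
Since $2\,dy=i\,d\bar\tau-i\,d\tau$, the column of one-forms becomes
\[
i\,dA\,\bar\xi+2Av\,dy=i\,d\zeta-iAv\,d\tau .
\]
Therefore
\[
d\tau\wedge q^{Q(\vbf)}\Phi(z,\sqrt y\,\vbf)=(2i)^{-N}\int_{\R^N}K(v,r)\,e^{-2\pi i\langle r,w\rangle}\,d^Nr .
\]
Poisson summation in $w$, over each coset of $k\Z^N$, gives \eqref{eq:key}.
\end{proof}

\subsection{The Eisenstein class}
View $(v,r)$ as an $N\times2$ matrix. For $\gamma\in\SL_2(\Z)$, define a test function $\chi^\gamma$ by $\widehat{\chi^\gamma}((v,r)\gamma)=\widehat\chi(v,r)$. The $\Gamma$-invariance of $\chi$ is equivalent to the invariance of $\widehat\chi$ under left multiplication by $\Gamma$, so $\chi^\gamma$ is again $\Gamma$-invariant. Let $\Gamma'=\{\gamma\mid\chi^\gamma=\chi\}$. This group contains the principal congruence subgroup of level $k^2$.

\begin{prop}\label{prop:E}
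The integral $E_\chi(z_1,\tau,s)$ converges for all $s\in\CC$, and so does $E'_\chi=p_*\Theta'_\chi$. These forms are $\Gamma$-invariant. If $d_S$ is the differential on $S$, then for all $\gamma\in\SL_2(\Z)$
\[
d_SE_\chi=0,\qquad \partial_{\bar\tau}E_\chi=d_SE'_\chi,\qquad
E_\chi(z_1,\gamma\tau)=j(\gamma,\tau)^NE_{\chi^\gamma}(z_1,\tau).
\]
\end{prop}

\begin{proof}
Let $(z_1,\tau)$ stay in a compact set. Then $\langle\xi,\zeta\rangle\gg(|v|^2+|r|^2)/u$. Since $K(0,0)=0$, formula \eqref{eq:key} shows that $\Omega_\chi$ and its derivatives are $O(e^{-c/u})$ as $u\to0$, for some $c>0$. By \eqref{eq:swap} we have $\Omega_\chi=(-1)^N\iota^*\Omega_{\chi'}$, where $\chi'(v,w)=\chi(w,v)$. Hence they are also $O(e^{-cu})$ as $u\to\infty$. This proves convergence, and invariance follows from \eqref{eq:inv}.

The form $\Omega_\chi$ is closed by \eqref{eq:key}, and it decays at both ends of the fibres of $p$. So $p_*\Omega_\chi=d\tau\wedge(E_\chi+d\bar\tau\wedge E'_\chi)$ is closed on $S\times\HH$. This is equivalent to the first two identities.

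Finally, write $j=j(\gamma,\tau)$ for the usual automorphy factor. Then
\[
\xi_{(v,r)}(\gamma\tau)=j^{-1}\,\xi_{(v,r)\gamma}(\tau),\qquad
\zeta_{(v,r)}(\gamma\tau)=j\,\zeta_{(v,r)\gamma}(\tau).
\]
By \eqref{eq:key} we have $\Theta_\chi=(2i)^{-N}\sum\widehat\chi(v,r)e^{-\pi\langle\xi,\zeta\rangle}\vol(d_X\zeta)$, where $d_X$ is the differential on $X$. The third identity follows.
\end{proof}

\subsection{The regular vectors}
Let $\omega$ and $\tilde\omega$ be as in \eqref{eq:lift}.

\begin{prop}\label{prop:regular}
For $n\in k^{-2}\Z$ and $y\geq1$, the sum of integrals
\[
\sum_{\vbf\ \mathrm{regular},\ Q(\vbf)=n}\chi(\vbf)\int_Xp^*\tilde\omega\wedge\varphi^0(z,\sqrt y\,\vbf)
\]
converges absolutely. As $y\to\infty$, it tends to $\int_{Z_n(\chi)}\omega$ if $n>0$, and to $0$ if $n\leq0$.
\end{prop}

\begin{proof}
Only points with $z_1$ in the support of $\tilde\omega$ matter. By \eqref{eq:gauss},
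\[
\varphi^0(z,\sqrt y\,\vbf)=e^{-\pi y|a-b|^2}\int_{\R^N}e^{-\pi|r|^2}\vol\big(\lambda(\sqrt y\,(a+b)+ir)\big)\,d^Nr .
\]
Use an invariant metric on $X$, so that $p^*\tilde\omega$ and the entries of $\lambda$ are bounded. We divide the pairs $(z,\vbf)$ into two regions.

Where $M\geq4n$, we have $|a-b|^2=M-2n\geq M/2$. The integrand is then
\[
\ll(1+yM)^{N/2}e^{-\pi yM/2}\ll e^{-yM}.
\]
By Lemma~\ref{lem:proper}, $e^{-M}$ is integrable in $(z,\vbf)$. By dominated convergence, this region contributes $0$ in the limit. If $n\leq0$, we are done.

Let $n>0$. By Lemma~\ref{lem:proper}, the region $M<4n$ involves finitely many $\vbf$ and a relatively compact set of $z$. It contains the points of $X_\vbf$, where $M=2n$. On this region
\[
\varphi^0(z,\sqrt y\,\vbf)=y^{N/2}e^{-\pi y|g^{-1}F|^2}\Big(\vol\big(\lambda(a+b)\big)+O(y^{-1/2})\Big).
\]
At points of $X_\vbf$ we have $a=b$, so $\lambda(a+b)=2\lambda b=g^{-1}dF$. Complete $F$ to a system of affine coordinates on $X$, and replace $F$ by $F/\sqrt y$. For fixed $g$,
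\[
\int_{\R^N}e^{-\pi|g^{-1}F|^2}\vol(g^{-1}dF)=1.
\]
By dominated convergence, the contribution of $\vbf$ therefore tends to $\chi(\vbf)\int_{X_\vbf}p^*\tilde\omega$. We conclude by \eqref{eq:lift}.
\end{proof}

\subsection{The constant term}\label{sec:constant}
Let $L\subset\Q^N$ be a lattice and $T=\R^N/L$. Let $\nu$ be the constant multiple of $\vol(dv)$ with $\int_T\nu=1$. Consider the closed form
\[
\Psi(z,v)=\sum_{\ell\in L}\Phi(z,v+\ell,0)\in\Omega^N(X\times T).
\]
Let $\Eu=\varphi^0(z,0)$ be the Euler form. It vanishes for odd $N$. By \eqref{eq:scale} it is pulled back from $S$, so $p_*\Eu=0$.

\begin{lem}\label{lem:eta}
The pushforward $\eta=p_*\Psi$ converges on $S\times(T\smallsetminus0)$, and $d\eta=-\nu$. For every test function $f$, the pushforward $\Ecal(f)$ converges, and $d\Ecal(f)=f(0)\Eu$.
\end{lem}

\begin{proof}
The coefficients of $\Phi(z,v,0)$ are polynomials in $v$ and $u^{\pm1/2}$ times $e^{-\pi\langle v,z_1^{-1}v\rangle/u}$. The following estimates are locally uniform and hold with all derivatives. As $u\to0$, we have $\Psi=O(e^{-c/u})$ away from $v=0$, and $\Psi|_{v=0}=\Eu+O(e^{-c/u})$.

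As $u\to\infty$, Poisson summation shows that $\Psi$ differs by $O(e^{-cu})$ from its constant Fourier mode $\mathrm{covol}(L)^{-1}\int_{\R^N}\Phi(z,v,0)\,d^Nv$. By \eqref{eq:fourier}, the last integral is that of a holomorphic polynomial in $v+ir\in\CC^N$ against a Gaussian of mass $\det z$. The Gaussian is invariant under scalars of modulus one, so only the constant term of the polynomial survives. The integral is thus
\[
(-2)^{-N}\det(z)\vol(2z^{-1}dv)=(-1)^N\vol(dv),
\]
and $\Psi=(-1)^N\nu+O(e^{-cu})$.

If a closed $N$-form $\alpha$ tends in this way to forms $\alpha_0$ and $\alpha_\infty$ pulled back from the base, then $p_*\alpha$ converges and $d\,p_*\alpha=(-1)^N(\alpha_0-\alpha_\infty)$. Apply this first to $\Psi$. Then choose $L$ so that $f$ is $L$-periodic, and apply it to the finite sum $\sum_{v_0\in\Q^N/L}f(v_0)\Psi|_{v=v_0}$, whose pushforward is $\Ecal(f)$.
\end{proof}

\begin{prop}\label{prop:singular}
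For every $y>0$, the form $p_*\sum_{\vbf\ \mathrm{singular}}\chi(\vbf)\varphi^0(z,\sqrt y\,\vbf)$ equals \eqref{eq:const}. It is closed.
\end{prop}

\begin{proof}
The zero vector contributes nothing, so we may count it twice. By \eqref{eq:scale}, we have $\varphi^0(z,\sqrt y\,(v,0))=\varphi^0(z/y,(v,0))$. Rescaling $u$ does not change $p_*$, so the vectors $(v,0)$ contribute $\Ecal(\chi_1)$. Since $\iota$ inverts $u$, we have $p_*\iota^*=-\iota^*p_*$. By \eqref{eq:swap}, the vectors $(0,w)$ therefore contribute $(-1)^{N-1}\iota^*\Ecal(\chi_2)$. The differential of \eqref{eq:const} is $\chi(0)(\Eu-(-1)^N\iota^*\Eu)$, which vanishes by \eqref{eq:swap}.
\end{proof}

We now recall the topological classes from \cite[\S3]{BCG}; see also \cite[\S2.1]{RX}. Let $f$ be a $\Gamma$-invariant, $L$-periodic test function with $f(0)=0$. Passing to a subgroup of finite index is injective on complex cohomology. We may thus assume that $\Gamma$ preserves $L$ and fixes the support of $f$ in $T$ pointwise.

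Let $\Tcal=\Gamma\backslash(S\times T)$. For an integer $m>1$, let $[m]$ be multiplication by $m$, with kernel $\Tcal[m]$. The \emph{residue} of a class in $H^{N-1}(\Tcal\smallsetminus\Tcal[m])$ at a point of $\Tcal[m]$ is its integral over the boundary of a small ball in the fibre. The Eisenstein class $\zz_m$ is the unique class such that
\begin{enumerate}
\item its residue is $1-m^N$ on the zero section and $1$ on the rest of $\Tcal[m]$;
\item it is fixed by the trace $[\kappa]_*$ for every positive integer $\kappa$ prime to $m$.
\end{enumerate}
This class is rational, and uniqueness holds over $\CC$ too. Indeed, classes without residues lie in the subspace $H^{N-1}(\Tcal)$, where the eigenvalues of $[\kappa]_*$ are among $\kappa,\dots,\kappa^N$ by the Leray spectral sequence. For a nonzero torsion point $v_0$ fixed by $\Gamma$, choose $m>1$ with $mv_0=v_0$. One sets
\[
\zz(v_0)=\frac{v_0^*\,\zz_m}{m^N-1},\qquad \zz(f)=\sum_{0\neq v_0\in\Q^N/L}f(v_0)\,\zz(v_0).
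\]

\begin{prop}\label{prop:top}
If $f(0)=0$, then $\Ecal(f)$ represents $-\zz(f)$.
\end{prop}

\begin{proof}
The form $\eta$ is $\Gamma$-invariant and $d\eta=-\nu$. So $\eta_m=[m]^*\eta-m^N\eta$ is a closed form on $\Tcal\smallsetminus\Tcal[m]$. For a ball $B$ around $0$ in a fibre, Stokes' theorem gives $\int_{\partial B}\eta=\int_{T\smallsetminus B}\nu$, which tends to $1$ as $B$ shrinks. Hence $\eta_m$ satisfies (1). By \eqref{eq:scale},
\[
[\kappa]_*\Psi=\sum_{\ell\in L}\Phi\big(z,\kappa^{-1}(v+\ell),0\big)=\Psi(\kappa^2z,v),
\]
so $[\kappa]_*\eta=\eta$. As $[\kappa]_*$ commutes with $[m]^*$ for $\kappa$ prime to $m$, the form $\eta_m$ satisfies (2). It therefore represents $\zz_m$. Finally, $v_0^*\eta_m=(1-m^N)v_0^*\eta$ and $\Ecal(f)=\sum f(v_0)\,v_0^*\eta$.
\end{proof}

\subsection{The Fourier expansion}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{prop:E} gives the assertions about the form $E_\chi$. Let $\omega$ be a closed compactly supported $D$-form on $S_\Gamma$, and put
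\[
I_\chi(\tau)=\int_{S_\Gamma}\omega\wedge E_\chi=\int_Xp^*\tilde\omega\wedge\Theta_\chi .
\]
By Proposition~\ref{prop:E} and Stokes' theorem, $I_\chi$ is holomorphic and depends only on the class of $\omega$. It has period $k^2$, so $I_\chi=\sum_{n\in k^{-2}\Z}c_nq^n$ with \emph{constant} coefficients $c_n$. The decay of $\Theta_\chi$ in $u$ is uniform in $x$, so we may extract these coefficients under the integral sign:
\[
c_n=\int_Xp^*\tilde\omega\wedge\sum_{Q(\vbf)=n}\chi(\vbf)\,\varphi^0(z,\sqrt y\,\vbf)\qquad\text{for every }y>0.
\]
Let $y\to\infty$. Propositions~\ref{prop:regular} and~\ref{prop:singular} give
\[
I_\chi(\tau)=\int_{S_\Gamma}\omega\wedge\zz(\chi)+\sum_{n>0}\Big(\int_{Z_n(\chi)}\omega\Big)q^n .
\]
The same formula applies to $I_\chi|_N\gamma=I_{\chi^\gamma}$ for every $\gamma\in\SL_2(\Z)$. So $I_\chi$ is holomorphic at all cusps and lies in the finite-dimensional space $\Mcal_N(\Gamma')$. By Poincar\'e duality, $H^{N-1}(S_\Gamma;\CC)$ is the dual of $H^D_c(S_\Gamma;\CC)$. Hence $[E_\chi]$ lies in $H^{N-1}(S_\Gamma;\CC)\otimes\Mcal_N(\Gamma')$ and has the stated expansion. The last assertion is Proposition~\ref{prop:top}, applied to $(\Gamma,\chi_1)$ and $(\Gamma^{-t},\chi_2)$.
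\end{proof}

\begin{rmk}\label{rmk:example}
Take $N=1$ and $L=2\Z$, and let $\chi$ be the characteristic function of $2\Z\times(\frac12+2\Z)$. Each $S_\vbf$ is a point counted with the sign of $w$, so $[Z_n(\chi)]=\sum_{d\mid n}\big(\frac{-4}{d}\big)$. By Jacobi's two-square formula, the only constant term making the series modular of weight one is $\frac14$.

Here $\chi_1=0$, and $\zz(v_0)=(v_0-1)/2$ for $0<v_0<2$. Theorem~\ref{main} gives $\zz(\chi)=-\zz(\frac12)=\frac14$, as required. In contrast, the finite Fourier transform of \cite{Br} is $\widehat\chi_2(v_0)=\frac12e^{\pi iv_0}$ on $\frac12\Z/2\Z$. This gives $-\zz(\widehat\chi_2)=\frac i4-\frac12\zz(0)$, which is not real for any rational value assigned to $\zz(0)$.
\end{rmk}

\end{document}
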